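\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{latexsym,amsmath,amssymb,amsthm}

\newcommand{\st}{\star}
\newcommand{\I}[1]{[\![#1]\!]}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\thc}{\vdash_{\mathrm{c}}}
\newcommand{\SN}{\mathit{SN}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Fa}{\mathcal{F}_a}
\newcommand{\Fna}{\mathcal{F}_{na}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\Gamma}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}

\begin{document}

\title{\bf A Short Proof of Strong Normalization\\
for the Calculus of Algebraic Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
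\maketitle

\noindent{\bf Abstract:} {\it Blanqui proved that the Calculus of
Constructions remains strongly normalizing when functions and
predicates are defined by admissible rewrite rules. We give a short
proof of this theorem. Defined predicates are interpreted by the least
partial solution of their rules, and the induction which shows that
symbols are computable also shows that this solution is defined where
it is needed. The distinction between positive and recursive predicate
definitions disappears.

The hypotheses of the original statement need some corrections, as we
show by counterexamples. We also use two side conditions, one on the
annotations of abstractions in constructor types and one on
non-left-linear predicate rules.}

\section{Introduction}

The Calculus of Algebraic Constructions (CAC) \cite{lics} adds symbols
defined by rewrite rules to the Calculus of Constructions. The rules
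take part in type conversion, and they may define predicates as well
as objects. The main theorem of \cite{lics} states that, under
\emph{admissibility} conditions, every typable term is strongly
normalizing.

\head{Known proofs} The first proof, in Blanqui's thesis
\cite{thesis}, uses Tait and Girard's computability method
\cite{girard} in the form given by Coquand and Gallier \cite{cg}. The
journal version \cite{mscs} builds instead on Geuvers' lighter
interpretation \cite{geuvers}. It is the simplest proof we know, and
it is outlined in \cite{fi}. Both proofs interpret the predicate
symbols before turning to computability. They must therefore solve the
equations that the rules impose on defined predicates, and they do so
in three ways: by a constant for primitive systems, by a monotone
fixpoint for positive ones, and by well-founded recursion for
recursive ones.

\head{Partial interpretations} For the $\lambda\Pi$-calculus modulo
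rewriting, Blanqui, Genestier and Hermant \cite{bgh} define the
interpretation of types as a least partial function, and prove its
definedness together with adequacy. This is the work closest to ours,
and we borrow that idea. Their calculus has no polymorphism, and their
construction does not apply to an impredicative sort. We also
interpret an abstraction by a function on the interpretation of its
domain, as in the $\Lambda$-set models of Altenkirch \cite{alti} and of
Melli\`es and Werner \cite{mw}. The spaces of candidates and the
operator that interprets inductive types are adapted from
\cite{geuvers,mscs}. The argument on caps and aliens comes from
\cite{jo}.

\head{Our contributions} The proof is simpler in the following
respects.
\begin{itemize}
\item Positive and recursive systems are handled by one definition
  (Section~\ref{sec-defined}), which needs neither a termination
  argument nor a positivity argument. That the rules are positive or
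  recursive, as required by condition (A3) of \cite{lics}, turns out
  to be a superfluous assumption.
\item One lemma covers both the typing relation and the computable
  closure (Lemma~\ref{lem-sound}).
\item One induction shows that the symbols are computable and that
  their interpretation is defined (Lemma~\ref{lem-calls}). Inductive
  types are greatest fixpoints, so primitive types are interpreted by
  the strongly normalizing terms almost by definition.
\end{itemize}
In exchange we keep track of the terms whose interpretation is really
defined. Apart from the elementary theory of pure type systems and of
well-founded orders, and the Knaster--Tarski theorem, the proof uses
no earlier result.

\head{The exact statement} Read literally, the theorem of \cite{lics}
is false, and we prove it with its hypotheses corrected. We also assume
two side conditions, (B1) and (B2), which are not in \cite{lics} and
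which we do not know how to remove. To that extent we fall short of the
printed statement. The first follows from the definition of positivity
that Blanqui adopted later \cite{fi}. The second holds for every
left-linear rule. Section~\ref{sec-compare} lists all the differences.

\head{Outline of the paper} Section~\ref{sec-cac} recalls the
calculus, and Section~\ref{sec-admi} states the hypotheses and the
theorem. The proof occupies Sections~\ref{sec-int}
and~\ref{sec-comp}. Section~\ref{sec-ex} gives examples and
counterexamples.

\section{The Calculus of Algebraic Constructions}
\label{sec-cac}

\subsection{Syntax and notations}

With $s$ ranging over the sorts $\st$ and $\Box$, the terms are
\[ t ::= s \mid x \mid f(\vec t) \mid (x:t)t \mid [x:t]t \mid t\,t, \]
where $(x:A)B$ is a product and $[x:A]b$ an abstraction. A term is
\emph{algebraic} if it contains only variables and symbols. Each symbol
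$f$ has a closed type $\tau_f=(\vec x:\vec T)U$, where the length of
$\vec x$ is the arity of $f$. We call $U$ the \emph{output type} and
write $\G_f$ for $\vec x:\vec T$.

A \emph{rule} is a pair $l\to r$ with $l=f(\vec l)$ algebraic and
$\FV(r)\subseteq\FV(l)$. It \emph{defines} $f$. A symbol with no rule
is \emph{free}. We write $\to$ for the union of $\beta$-reduction and
rewriting, $\equiv$ for the equivalence it generates, $\downarrow$ for
joinability, $\rhd$ for the strict subterm relation, and $\SN$ for the
set of strongly normalizing terms. The relation $\to\cup\,\rhd$ is
well-founded on $\SN$. We assume throughout that $\to$ is confluent,
so $\equiv$ and $\downarrow$ coincide.

\subsection{Typing}

The typing rules are as follows. Declared variables are fresh, and in
(symb) we have $\tau_f=(\vec x:\vec T)U$ and
$\gamma=\{\vec x\mapsto\vec t\}$.
\begin{gather*}
\text{(ax)}\ \frac{}{\vdash\st:\Box}\qquad
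\text{(var)}\ \frac{\G\vdash A:s}{\G,x:A\vdash x:A}\qquad
\text{(weak)}\ \frac{\G\vdash t:T\quad\G\vdash A:s}{\G,x:A\vdash t:T}\\[1mm]
\text{(prod)}\ \frac{\G\vdash A:s\quad\G,x:A\vdash B:s'}{\G\vdash(x:A)B:s'}\qquad
\text{(abs)}\ \frac{\G,x:A\vdash b:B\quad\G\vdash(x:A)B:s}{\G\vdash[x:A]b:(x:A)B}\\[1mm]
\text{(app)}\ \frac{\G\vdash t:(x:A)B\quad\G\vdash u:A}{\G\vdash t\,u:B\{x\mapsto u\}}\qquad
\text{(conv)}\ \frac{\G\vdash t:T\quad T\downarrow T'\quad\G\vdash T':s}{\G\vdash t:T'}\\[1mm]
\text{(symb)}\ \frac{\vdash\tau_f:s\quad\G\text{ well formed}\quad
\G\vdash t_i:T_i\gamma\ \text{ for all }i}{\G\vdash f(\vec t):U\gamma}
\end{gather*}
Every $\tau_f$ has a sort in the empty environment. We write $x\G$ for
the type of $x$ in $\G$, and $\sigma:\G\to\G'$ when
$\G'\vdash x\sigma:x\G\sigma$ for all $x\in\dom(\G)$. A \emph{type} is
$\Box$ or a term whose type is a sort.

We use the standard properties of functional pure type systems
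\cite[Section 5.2]{barendregt}: thinning, substitution, inversion,
correctness of types, uniqueness of types up to $\equiv$, and subject
reduction for $\beta$. Their proofs carry over, since they need only
that reduction is confluent and stable by substitution, and that a
product reduces componentwise.

\subsection{Subject reduction}

Whenever we speak of a rule $l\to r$ with $l=f(\vec l)$, we put
$\tau_f=(\vec x:\vec T)U$ and $\gamma=\{\vec x\mapsto\vec l\}$. Each
rule comes with an environment $\G_0$ and a substitution $\rho$ such
that:
\begin{itemize}
\item[(S1)] $\dom(\rho)\subseteq\FV(l)\setminus\dom(\G_0)$;
\item[(S2)] $\G_0\vdash l\rho:U\gamma\rho$;
\item[(S3)] $\G_0\vdash r:U\gamma\rho$;
\item[(S4)] if $l\sigma$ is typable in $\G$, then $\sigma:\G_0\to\G$;
\item[(S5)] if $l\sigma$ is typable, then
  $x\sigma\downarrow x\rho\sigma$ for all $x\in\dom(\rho)$.
\end{itemize}
Rewriting then preserves types. Indeed, if $\G\vdash l\sigma:T$, then
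$\G\vdash r\sigma:U\gamma\rho\sigma$ by (S3) and (S4), and
$U\gamma\rho\sigma\equiv U\gamma\sigma\equiv T$ by (S5) and inversion.

\head{Shapes} A \emph{kind} is a term $(\vec x:\vec A)\st$. By
inversion, the terms of type $\Box$ are the typable kinds. For a type
$A$ we define $|A|$ by $|\st|=|\Box|=\st$, by $|(x:B)K|=|B|\to|K|$ if
$K$ is a kind, and by $|A|=o$ otherwise. By subject reduction and
uniqueness of types, $|A|$ is invariant under conversion between types
and under well-typed substitution. The \emph{shape} of a term of type
$T$ is $|T|$. The term is an \emph{object} if its shape is $o$, and a
\emph{predicate} if $T$ is a kind. Symbols are classified in the same
way, by their output type.

\section{Admissibility conditions}
\label{sec-admi}

\subsection{Inductive structure}

A \emph{precedence} is a quasi-ordering $\ge$ on symbols whose strict
part is well-founded. Arities are bounded in each class of its
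equivalence $\simeq$. Each free predicate symbol $C$ has a set
$\Ind(C)$ of \emph{inductive} positions among its predicate arguments.
A \emph{constructor} of $C$ is any symbol $c$, free or defined, with
output type of the form $C(\vec w)$. It has a set $\Acc(c)$ of
\emph{accessible} positions.

\begin{dfn}[Polarity]\label{def-pol}
Let $M$ be a set of predicate variables and free predicate symbols,
and let $\epsilon\in\{+,-\}$. A term has \emph{polarity $\epsilon$} in
$M$ if it is an object, or contains no element of $M$, or is of one of
these forms:
\begin{itemize}
\item a variable, with $\epsilon=+$;
\item $(x:A)B$, with $A$ of polarity $-\epsilon$ and $B$ of polarity
  $\epsilon$;
\item $[x:A]B$, with $B$ of polarity $\epsilon$;
\item $B\,u$, with $B$ of polarity $\epsilon$, where $u$ is an object
  or contains no element of $M$;
\item $C(\vec t)$ with $C$ free, where $t_i$ has polarity $\epsilon$
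  for $i\in\Ind(C)$, the other $t_i$ contain no element of $M$, and
  $\epsilon=+$ if $C\in M$.
\end{itemize}
\end{dfn}

\begin{dfn}[Admissible inductive structure]
The structure is \emph{admissible} if, for every constructor
$c:(\vec y:\vec U)C(\vec w)$ and every $j\in\Acc(c)$:
\begin{itemize}
\item[(I1)] $w_i$ is a variable for all $i\in\Ind(C)$;
\item[(I2--3)] $U_j$ is positive in the set formed by these variables
  and the free predicate symbols $D\simeq C$;
\item[(I4--5)] every predicate symbol of $U_j$ is free and $\le C$;
\item[(I6)] every predicate variable $X\in\FV(U_j)$ is $w_{\iota_X}$
  for some index $\iota_X$, which we fix.
\end{itemize}
A free predicate symbol $C$ is \emph{primitive} if each accessible
argument of each constructor of each $D\simeq C$ has a type
$E(\vec t)$, where either $E\simeq C$, or $E<C$ and $E$ is primitive.
\end{dfn}

\subsection{General Schema}

\begin{dfn}[Accessibility]
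The \emph{accessible pairs} of a rule are generated as follows. Each
$(l_i,T_i\gamma\rho)$ is accessible. If
$(c(\vec u),C(\vec w)\delta\rho)$ is accessible, where
$c:(\vec y:\vec U)C(\vec w)$ is a constructor and
$\delta=\{\vec y\mapsto\vec u\}$, then so is $(u_j,U_j\delta\rho)$ for
each $j\in\Acc(c)$.
\end{dfn}

By (S2) and inversion, the substitutions $\gamma\rho$ and $\delta\rho$
above are well typed in $\G_0$.

\begin{dfn}[General Schema]
The \emph{computable closure} $\thc$ of a rule is obtained from
$\vdash$ by three changes.
\begin{itemize}
\item The axiom is $\G_0\thc\st:\Box$, and a rule (acc) derives
  $\G_0\thc x:x\G_0$ from $\G_0\thc x\G_0:s$.
\item The rules (var) and (weak) do not declare variables of $l$.
\item In (symb), the type of the symbol is typed in the current
  environment. A term $g(\vec u)$ may be formed only if $g<f$, or if
  $g\simeq f$ and there is $k$ such that $u_i=l_i$ for $i<k$ and
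  $l_k\rhd u_k$.
\end{itemize}
The rule satisfies the \emph{General Schema} if $(x,x\G_0)$ is
accessible for all $x\in\dom(\G_0)$ and $\G_0\thc r:U\gamma\rho$.
\end{dfn}

The relation $\thc$ is included in $\vdash$, and all its environments
extend $\G_0$.

\subsection{Admissibility conditions}

An index $i$ is \emph{dependent} for $f$ if $x_i$ is a predicate
variable that is free in $\vec T$ or in $U$. A rule is \emph{safe} if
the terms $l_i\rho$, for $i$ dependent, are distinct variables of
$\G_0$.

\begin{dfn}[Admissible CAC]\label{def-admi}
A CAC is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] The relation $\to$ is confluent.
\item[(A2)] The inductive structure is admissible.
\item[(A3)] The rules that define predicates satisfy one of two
  conditions.
  \begin{itemize}
  \item[(P)] \emph{Primitive case.} Each right-hand side has the form
    $[\vec z:\vec A]\,g(\vec u)\,\vec v$, where $g$ is a defined or a
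    primitive predicate symbol.
  \item[(S)] \emph{Simple case.} No term is an instance of the
    left-hand sides of two of these rules. In each rule, the symbols
    of $\vec l$ are free, and each predicate variable $Y\in\FV(r)$ is
    $l_{\kappa_Y}$ for a unique $\kappa_Y$.
  \end{itemize}
\item[(A4)] The defined symbols are partitioned into $\Fa$ and $\Fna$.
  \begin{itemize}
  \item The symbols of $\Fa$ are predicate symbols or constructors of
    primitive predicates. Their rules are algebraic, contain no symbol
    of $\Fna$, and terminate as a first-order system. No variable
    occurs more often in $r$ than in $l$. If $r$ is a predicate
    variable, then $U=\st$.
  \item The rules of $\Fna$ are safe and satisfy the General Schema.
  \end{itemize}
\end{itemize}
In case (S), and only then, we add two side conditions.
\begin{itemize}
\item[(B1)] In Definition~\ref{def-pol}, the clause for $[x:A]B$ also
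  requires $A$ to have polarity $\epsilon$.
\item[(B2)] In a rule that defines a predicate of $\Fna$, if $i$ is
  dependent and $l_i\rho=Y\in\FV(r)$, then $i=\kappa_Y$.
\end{itemize}
\end{dfn}

\begin{thm}[Strong normalization]\label{thm-main}
In an admissible CAC, every typable term is strongly normalizing.
\end{thm}

\subsection{Comparison with the original conditions}
\label{sec-compare}

\noindent{\bf Weaker hypotheses.} In (A3) we do not ask simple systems
to be positive or recursive. We do not restrict ourselves to the
``basic'' predicates to which \cite{lics} confines its presentation.
Recursive calls may use any strict subterm. Accessibility is taken
modulo $\rho$, as the examples of \cite{lics} require.

\head{Corrections} Each of the following is needed, as
Section~\ref{sec-ex} shows.
\begin{enumerate}
\item The printed (I4) only forbids symbols greater than $C$. This
  agrees with ours for a total precedence, which is assumed in
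  \cite{fi}.
\item The printed definition of a primitive predicate has ``$E$
  basic'' where we have ``$E$ primitive''.
\item We forbid a rule of $\Fa$ to collapse to a predicate variable
  when $U\ne\st$. In \cite{rta}, Blanqui asks for more, namely
  $U=\st$ for all predicate symbols of $\Fa$.
\item Arities are bounded in each class, so that lexicographic
  comparison is well-founded.
\end{enumerate}

\head{Side conditions} Condition (B1) only concerns an abstraction,
inside the type of an accessible argument, whose annotation mentions a
type being defined or an inductive parameter. In \cite{lics} all such
occurrences are allowed. In the later definition \cite{fi} none is. For
basic predicates, (B1) is vacuous unless a predicate occurs inside its
own arguments, as in $E(E(A))$: otherwise we may take every $\Ind(C)$
empty.

Condition (B2) holds for all left-linear rules, and these are the only
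rules for which \cite{lics} offers a way to establish (A1). Indeed,
suppose that it fails with $i\ne\kappa_Y$ and $l$ linear. Then
$l_i\in\dom(\rho)$, and $\kappa_Y$ is not dependent, by safeness. So
$l\rho$ remains typable when its argument number $\kappa_Y$ is replaced
by a fresh variable $Z$. The result is an instance $l\sigma$ with
$l_i\sigma=Y$ and $Y\sigma=Z$, and (S5) gives $Y\downarrow Z$, which is
absurd.

\section{Interpretation of types}
\label{sec-int}

Fix an admissible CAC, and the environment of a term that we want to
prove strongly normalizing. Extend this environment to an infinite one,
$\Delta$, in $\omega$ rounds. Each round declares a new variable of
type $A$ for every $A$ that has a sort so far. A judgment holds in
$\Delta$ if it holds in a finite part of it. We use $\Delta$ because
(S4) and (S5) speak only of typable instances.

\subsection{Candidates and values}

A term is \emph{neutral} if it is neither an abstraction nor of the
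form $c(\vec u)$ with $c$ a constructor. A \emph{candidate} is a set
$R$ of terms such that:
\begin{itemize}
\item[(R1)] $R\subseteq\SN$;
\item[(R2)] $R$ is closed under $\to$;
\item[(R3)] a neutral term is in $R$ if all its one-step reducts are.
\end{itemize}
Candidates contain all variables and are closed under non-empty
intersections. They form a complete lattice whose top is $\SN$.

We define the ordered set $\cD_\kappa$ of \emph{values} of shape
$\kappa$. A \emph{point} of shape $\kappa$ is a pair $(u,v)$ made of an
arbitrary term and a value $v\in\cD_\kappa$. Two points are
\emph{equivalent} if their terms are convertible and their values are
equal. A function on points always means a function on equivalence
classes of points.
\begin{itemize}
\item $\cD_o=\{\bullet\}$, and $\cD_\st$ is the lattice of candidates.
\item $\cD_{\kappa\to\kappa'}$ is the set of partial functions from the
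  points of shape $\kappa$ to $\cD_{\kappa'}$. In case (P) we keep only
  the total ones. We put $\varphi\le\varphi'$ if, wherever $\varphi(a)$
  is defined, so is $\varphi'(a)$ and $\varphi(a)\le\varphi'(a)$.
\end{itemize}
Each $\cD_\kappa$ has a greatest element $\top$, namely $\bullet$,
$\SN$, or the total function with constant value $\top$. We say that
$\varphi$ \emph{accepts} $a$ if $\varphi(a)$ is defined. We write
$\varphi\cdot a$ for $\varphi(a)$ in that case. Otherwise
$\varphi\cdot a$ is the least value, that is, the least candidate or the
empty function. Thus $\varphi\le\varphi'$ implies
$\varphi\cdot a\le\varphi'\cdot a$.

\subsection{Interpretation schema}

A \emph{valuation} $\eta$ for $\G$ gives each variable of $\G$ a point
of its shape. We write $t\eta$ for the result of substituting the terms
of these points in $t$. For now, suppose that each predicate symbol $P$
has a partial function $I_P$, from tuples of points of the shapes of its
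arguments to values of its output shape.

\begin{dfn}[Interpretation]
For $t$ typable in $\G$ or equal to $\Box$, we define a value
$\I t\eta$, and we write $\eta(t)$ for the point $(t\eta,\I t\eta)$. If
$t$ is an object, then $\I t\eta=\bullet$. Otherwise:
\begin{itemize}
\item $\I s\eta=\SN$, and $\I X\eta$ is the value that $\eta$ gives to
  $X$;
\item $\I{B\,u}\eta=\I B\eta\cdot\eta(u)$;
\item $\I{P(\vec t)}\eta=I_P(\eta(t_1),\dots,\eta(t_n))$, or $\top$ if
  this is undefined;
\item $\I{(x:A)B}\eta=\{t\in\SN\mid t\,u\in\I B\eta[x\mapsto a]
  \text{ for all }a=(u,v)\in\pt A\eta\}$;
\item $\I{[x:A]B}\eta$ is the function $a\mapsto\I B\eta[x\mapsto a]$.
  In case (S) it is defined on the classes of the points of
  $\pt A\eta$, and in case (P) on all points.
\end{itemize}
Here, for a type $A$, the set of its \emph{computable points} is
\[ \pt A\eta=\{(u,v)\mid u\in\I A\eta,\ v\in\Val(A)\eta,\
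   \Delta\vdash u:A'\text{ for some }A'\equiv A\eta\}. \]
If $A$ is a kind $(x:B)K$, then $\Val(A)\eta$ is the set of
$\varphi\in\cD_{|A|}$ that accept every $a\in\pt B\eta$ and satisfy
$\varphi\cdot a\in\Val(K)\eta[x\mapsto a]$ for these $a$. Otherwise
$\Val(A)\eta=\cD_{|A|}$.

The \emph{meaning} of $t$ at $\eta$ consists of $\I t\eta$ and, if $t$
is a type, of $\Val(t)\eta$ and $\pt t\eta$.
\end{dfn}

A term is proper if its interpretation never falls back on a default
value.

\begin{dfn}[Proper terms]
Objects, sorts and variables are \emph{proper} at every $\eta$. For the
other terms:
\begin{itemize}
\item $B\,u$ is proper if $B$ and $u$ are, and $\I B\eta$ accepts
  $\eta(u)$;
\item $P(\vec t)$ is proper if all the $t_i$ are, and
  $I_P(\eta(t_1),\dots,\eta(t_n))$ is defined;
\item $(x:A)B$ and $[x:A]B$ are proper if $A$ is, and $B$ is proper at
  $\eta[x\mapsto a]$ for all $a\in\pt A\eta$.
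\end{itemize}
\end{dfn}

\begin{lem}[Basic properties]\label{lem-basic}\leavevmode
\begin{itemize}
\item[(a)] $\I t\eta$ is a value of the shape of $t$, and
  $\top\in\Val(A)\eta$. The meaning and the properness of $t$ depend
  only on the classes of the points $\eta(x)$, for $x\in\FV(t)$.
\item[(b)] Let $\delta$ be a well-typed substitution and let $\eta'$
  be the valuation $x\mapsto\eta(x\delta)$. The meaning of $t\delta$ at
  $\eta$ is that of $t$ at $\eta'$. If $t$ is proper at $\eta'$, and
  $x\delta$ is proper at $\eta$ for all $x\in\FV(t)$, then $t\delta$ is
  proper at $\eta$.
\item[(c)] If the partial functions $I_P$ are extended, a term proper
  at $\eta$ remains proper and keeps its meaning.
\end{itemize}
\end{lem}

\begin{proof}
Each item is an induction on the term. The only step that is not read
off the definitions is (R3) for a product $(x:A)B$. Let $t$ be neutral,
with all its one-step reducts in $\I{(x:A)B}\eta$. Then $t\in\SN$. For
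$a=(u,v)\in\pt A\eta$, we show $t\,u\in\I B\eta[x\mapsto a]$ by
induction on $u\in\SN$. The term $t\,u$ is neutral, and its one-step
reducts are of the form $t'u$ or $t\,u'$. The former are in the set by
assumption. So are the latter, by induction, since $(u',v)$ is in
$\pt A\eta$ and is equivalent to $a$.
\end{proof}

\subsection{Free predicate symbols}

If the output type of a free predicate symbol $C$ is not $\st$, we let
$I_C$ be constantly $\top$. The other $I_C$ are defined one class of
$\simeq$ at a time, by induction on the precedence. They are total, and
monotone in the values at inductive positions. For the current class,
let $\cL$ be the complete lattice of families $I$ of such functions,
ordered pointwise.

For $I\in\cL$, let $\Phi(I)_C(\vec a)$ be the set of $t\in\SN$ with the
following property. Whenever $t\to^*c(\vec u)$, with
$c:(\vec y:\vec U)C(\vec w)$ and $j\in\Acc(c)$, we have
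\begin{equation}\label{eq-ind}
u_j\in\I{U_j}\zeta,\quad\text{where }\vec y\zeta=\vec u
\text{ and $\zeta$ gives each predicate variable $X\in\FV(U_j)$
the value of }a_{\iota_X}.
\end{equation}
Here $U_j$ is interpreted using $I$ for the current class. This makes
sense by (I4--5) and (I6). The set $\Phi(I)_C(\vec a)$ is a candidate,
because no neutral term has the form $c(\vec u)$.

\begin{lem}[Monotony]
Let $M$ consist of the free predicate symbols of the current class and
of some predicate variables. Let $I\le I'$. Let $\eta'$ be obtained from
$\eta$ by increasing the values of variables of $M$. When we pass from
$(I,\eta)$ to $(I',\eta')$, each component of the meaning of $t$ grows
if $t$ is positive in $M$, and shrinks if $t$ is negative in $M$.
\end{lem}

\begin{proof}
By induction on $t$. We treat the positive case, the other being dual.
The value of an object, or of a term without elements of $M$, does not
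change. The case of a variable is the assumption. For $(x:A)B$, the set
$\pt A$ shrinks, and at its remaining points $\I B$ and $\Val(B)$ grow.
For $[x:A]B$, the results grow. The domain is constant in case (P), and
grows by (B1) in case (S). For $B\,u$, the function grows and the point
$\eta(u)$ does not change. For $C(\vec t)$, only the values at inductive
positions change, they grow, and $I_C$ is monotone in them.
\end{proof}

By (I1) and (I2--3), $\Phi$ therefore maps $\cL$ to $\cL$ and is
monotone. We take for $I$ its \emph{greatest} fixpoint.

If $C$ is primitive, then $I_C$ is constantly $\top$. Indeed, let $I$ be
the top of $\cL$. By induction on the precedence, every $\I{U_j}\zeta$
in \eqref{eq-ind} is $\SN$. Hence \eqref{eq-ind} follows from
$t\in\SN$, and $\Phi(I)=I$.

\subsection{Defined predicate symbols}
\label{sec-defined}

In case (P), we let $I_F$ be constantly $\top$ for every defined
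predicate symbol $F$. All functions are then total, so every term is
proper.

In case (S), we use two clauses. They concern a tuple $\vec a$ of points
whose terms have normal forms $\vec n$.
\begin{itemize}
\item If $F(\vec n)$ is not an instance of a left-hand side, then
  $I_F(\vec a)=\top$.
\item If $F(\vec n)=l\sigma$ for a rule $l\to r$, which is unique, let
  $\zeta$ have the terms of $\sigma$ and give each predicate variable
  $Y\in\FV(r)$ the value of $a_{\kappa_Y}$. If $r$ is proper at
  $\zeta$, then $I_F(\vec a)=\I r\zeta$.
\end{itemize}
The shapes agree, by (S2) and (S3). We start from empty functions, add
all the entries given by the clauses, and iterate, taking unions at
limit stages. By Lemma~\ref{lem-basic}(c), no entry is ever
contradicted, so the iteration becomes stationary. At the end,
$I_F(\vec a)$ is defined exactly when one of the clauses applies, and it
has the value given by that clause. The interpretation of free symbols
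is not affected, by (I4--5).

\begin{lem}[Invariance]\label{lem-inv}
If $t$ is typable and proper at $\eta$, and $t\to t'$, then $t'$ is
proper at $\eta$ and has the same meaning. Hence two convertible types
that are proper at $\eta$ have the same meaning.
\end{lem}

\begin{proof}
By induction on $t$. If $t$ is an object, so is $t'$. A step below the
root is handled by the induction hypothesis and
Lemma~\ref{lem-basic}(a). Note that the body of a binder is evaluated
only at points where it is proper. There remain the steps at the root of
a predicate.

Let $t=([x:A]B)\,u$. Then $u$ is proper and the abstraction accepts
$\eta(u)$. So $B$ is proper at $\eta[x\mapsto\eta(u)]$, and its value
there is $\I t\eta$. We conclude by Lemma~\ref{lem-basic}(b).

Let $t=F(\vec l\sigma)$ and $t'=r\sigma$. In case (P), the form of $r$
gives $\I{t'}\eta=\top=\I t\eta$. In case (S), since $t$ is proper, the
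terms $l_i\sigma\eta$ have normal forms $n_i$. By confluence,
$l_i\sigma\eta\to^*n_i$. The symbols of $l_i$ are free, so
$n_i=l_i\sigma'$, where $x\sigma'$ is the normal form of $x\sigma\eta$.
Thus $\I t\eta$ is given by the second clause: $r$ is proper at $\zeta$
and $\I t\eta=\I r\zeta$. On $\FV(r)$, the valuation $\zeta$ is
equivalent to $x\mapsto\eta(x\sigma)$, because
$Y\sigma=l_{\kappa_Y}\sigma$. Each such $Y\sigma$ is an argument of $t$,
and is therefore proper. We conclude by (S4) and
Lemma~\ref{lem-basic}(a,b).

The last claim follows by reducing both types to a common reduct.
\end{proof}

\section{Computability}
\label{sec-comp}

\begin{dfn}[Valid valuations and calls]
A valuation $\eta$ for $\G$ is \emph{valid} if its terms form a
well-typed substitution $\G\to\Delta$, and $\eta(x)\in\pt{x\G}\eta$
whenever $x\G$ is proper at $\eta$.

Let $\tau_f=(\vec x:\vec T)U$. A \emph{call} is a pair $(f,\eta)$, where
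$\eta$ is valid for $\G_f$ and all the $T_i$ are proper at $\eta$. Its
\emph{arguments} are the terms $\vec x\eta$, which are in $\SN$. The
call is \emph{computable} if $f(\vec x)$ is proper at $\eta$ and
$\eta(f(\vec x))\in\pt U\eta$.

We order calls first by the precedence. Calls of equivalent symbols are
ordered by comparing their arguments in the lexicographic extension of
$(\to\cup\,\rhd)^+$. This order is well-founded.
\end{dfn}

In this section, the typing requirement in the definition of
$\pt T\eta$ always follows from the substitution property or from
subject reduction, and we do not mention it again.

\subsection{Typable terms}

\begin{lem}[Soundness]\label{lem-sound}
Let $\eta$ be valid for $\G$. Assume one of the following.
\begin{enumerate}
\item $\G\vdash t:T$, and all calls are computable.
\item $\G\thc t:T$ in the closure of a rule $f(\vec l)\to r$. Moreover,
  there is a call of $f$ with arguments $\vec l\sigma$ such that all
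  smaller calls are computable, and $x\eta=x\sigma$ for all
  $x\in\dom(\G_0)$.
\end{enumerate}
Then $t$ and $T$ are proper at $\eta$, and $\eta(t)\in\pt T\eta$.
\end{lem}

\begin{proof}
By induction on the derivation. If $A$ has a sort in $\G$, then
$\eta[x\mapsto a]$ is valid for $\G,x:A$ for every $a\in\pt A\eta$. Also,
$\pt A\eta$ contains $(z,\top)$, where $z$ is a variable of $\Delta$ of
type $A\eta$. The cases (ax) and (weak) are immediate.

\smallskip\noindent(var), (acc).\ The premise shows that the type of the
variable is proper, so validity applies.

\smallskip\noindent(prod).\ By induction, $A$ is proper and
$A\eta\in\SN$. Likewise, for all $a\in\pt A\eta$, the term $B$ is proper
at $\eta[x\mapsto a]$ and $B\eta[x\mapsto a]\in\SN$. Taking $a=(z,\top)$
gives $B\eta\in\SN$. So the product is proper and its instance is in
$\SN$. Its value is a candidate.

\smallskip\noindent(abs).\ Let $t=[x:A]b$ and $T=(x:A)B$. By the second
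premise, $T$ and $A$ are proper and $A\eta\in\SN$. Let
$a=(u,v)\in\pt A\eta$ and $\eta'=\eta[x\mapsto a]$. By the first premise,
$b$ is proper at $\eta'$ and $\eta'(b)\in\pt B\eta'$. Hence $t$ is proper
and $\I t\eta\in\Val(T)\eta$. As before, $b\eta\in\SN$, so
$t\eta\in\SN$. Finally, $(t\eta)\,u\in\I B\eta'$, by (R3) and induction on
the reductions of $A\eta$, $b\eta$ and $u$. Indeed, a step at the root
yields a reduct of $b\eta'$, which is in $\I B\eta'$ by (R2).

\smallskip\noindent(app).\ Let $t:(x:A)B$ and $u:A$, and put
$\eta'=\eta[x\mapsto\eta(u)]$. By induction, $\eta(u)\in\pt A\eta$. The
induction hypothesis for $t$ then says that $B$ is proper at $\eta'$,
that $t\,u$ is proper at $\eta$, and that $\eta(t\,u)\in\pt B\eta'$. We
pass to $B\{x\mapsto u\}$ by Lemma~\ref{lem-basic}(b).

\smallskip\noindent(symb).\ Let $t=g(\vec u)$ and
$\tau_g=(\vec y:\vec U)V$, and let $\eta'$ be $y_i\mapsto\eta(u_i)$. By
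induction and Lemma~\ref{lem-basic}(b), the $u_i$ are proper and
$\eta'(y_i)\in\pt{U_i}\eta'$. Since $\tau_g$ is proper by induction,
$U_1,\dots,U_n$ and $V$ are, one after the other, proper at $\eta'$. So
$(g,\eta')$ is a call. In situation 2 it is smaller than the given call:
either $g<f$, or $u_i\eta=l_i\sigma$ for $i<k$ and
$l_k\sigma\rhd u_k\eta$. In both situations it is therefore computable,
and Lemma~\ref{lem-basic}(b) gives the result.

\smallskip\noindent(conv).\ Both types are proper by induction, so
Lemma~\ref{lem-inv} applies.
\end{proof}

\subsection{Algebraic symbols}

\begin{lem}[Algebraic symbols]\label{lem-alg}
Every call of a symbol $f\in\Fa$ is computable.
\end{lem}

\begin{proof}
We first show that $f(\vec t)\in\SN$ whenever the $t_i$ are in $\SN$.
Say that a symbol is \emph{first-order} if it occurs in a rule of $\Fa$.
The \emph{aliens} of a term are its maximal subterms not headed by a
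first-order symbol. Its \emph{cap} is obtained by replacing all aliens
by one and the same variable.

A term whose aliens are in $\SN$ is itself in $\SN$. We prove this by
lexicographic induction, first on the multiset of aliens, compared using
$(\to\cup\,\rhd)^+$, and then on the cap, compared by first-order
rewriting. A step inside an alien replaces it by the aliens of one of
its reducts, which are smaller. Any other step uses a rule of $\Fa$. It
rewrites the cap by the same rule and, as the rule duplicates no
variable, it leaves a sub-multiset of the aliens.

Now let $\vec t$ be the arguments of a call $(f,\eta)$. If $U$ is $\st$
or a primitive predicate, then $f(\vec t)\in\SN=\I U\eta$. Otherwise $f$
is a predicate symbol with $U\ne\st$. By (A4), every reduct of
$f(\vec t)$ is then headed by a first-order predicate symbol of the same
shape, and so is neutral. By (R3), $f(\vec t)$ lies in every candidate.

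It remains to consider the value when $f$ is a predicate symbol. In case
(P) it is $\top$. In case (S), we show that $I_f(\vec a)$ is defined for
all points $\vec a$ whose terms $\vec t$ are in $\SN$, and that it is
$\top$ if $U\ne\st$. It is then in $\Val(U)\eta$. We use induction on
$f(\vec t)$ along $\to\cup\,\rhd$, for all such $f$ together. Only the
second clause needs attention, so let $f(\vec t)\to^*l\sigma\to r\sigma$.
For each subterm $G(\vec u)$ of $r$ with $G$ a defined predicate symbol,
we have $G\in\Fa$, and the induction hypothesis applies to
$G(\vec u\sigma)$. As $r$ is algebraic, it is therefore proper at
$\zeta$. If $U\ne\st$, then $r$ is headed by a predicate symbol of the
same shape, and its value is $\top$, by induction or because that symbol
is free.
\end{proof}

\subsection{All symbols}

\begin{lem}[Computability of calls]\label{lem-calls}
Every call is computable.
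\end{lem}

\begin{proof}
By induction on the call $(f,\eta)$. By Lemma~\ref{lem-alg}, we may
assume $f\notin\Fa$. Put $a_i=\eta(x_i)$ and $t_i=x_i\eta$, so that
$a_i\in\pt{T_i}\eta$.

\smallskip\noindent\emph{1. Steps in an argument.} If $t_k\to t_k'$, then
replacing $t_k$ by $t'_k$ gives a smaller call with equivalent points.
It is computable, so $f(\dots,t_k',\dots)\in\I U\eta$.

\smallskip\noindent\emph{2. Steps at the root.} Let
$f(\vec t)=l\sigma$ for a rule $l\to r$, so that $f\in\Fna$. This
instance is typable in $\Delta$. Hence $\sigma:\G_0\to\Delta$ by (S4),
and $u\sigma\equiv u\rho\sigma$ for every subterm $u$ of $l$ by (S5).

We define a valuation $\zeta$ for $\G_0$ with the terms of $\sigma$. For
each dependent $i$, the variable $l_i\rho$ receives the value of $a_i$.
If $f$ is a predicate symbol and we are in case (S), each predicate
variable $Y\in\FV(r)$ receives the value of $a_{\kappa_Y}$. All other
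variables receive $\top$. By safeness and (B2), there is no conflict.

For each $x_i$ free in $\vec T$ or $U$, the term $l_i\rho$ is an object
or a variable, and $\zeta(l_i\rho)$ is equivalent to $a_i$. By
Lemma~\ref{lem-basic}(a,b),
\begin{equation}\label{eq-transfer}
\text{$T_i\gamma\rho$ and $U\gamma\rho$ mean at $\zeta$ what $T_i$ and
$U$ mean at $\eta$, and $T_i\gamma\rho$ is proper at $\zeta$.}
\end{equation}

We claim that $u\sigma\in\I A\zeta$ for every accessible pair $(u,A)$.
For $(l_i,T_i\gamma\rho)$, this follows from \eqref{eq-transfer}. Suppose
that it holds for $(c(\vec u),C(\vec w)\delta\rho)$, and let
$j\in\Acc(c)$. Then $c(\vec u\sigma)\in I_C(\vec b)$, where
$b_i=\zeta(w_i\delta\rho)$. By \eqref{eq-ind},
$u_j\sigma\in\I{U_j}\zeta'$, where $\zeta'$ has the terms $\vec u\sigma$
and gives $X$ the value of $b_{\iota_X}=\zeta(X\delta\rho)$. On
$\FV(U_j)$, this valuation is equivalent to $y\mapsto\zeta(y\delta\rho)$.
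So $\I{U_j}\zeta'=\I{U_j\delta\rho}\zeta$, which proves the claim.

Next, $\zeta$ is valid. Let $x\in\dom(\G_0)$ with $x\G_0$ proper at
$\zeta$. The claim gives $x\sigma\in\I{x\G_0}\zeta$. If the value of $x$
is $\top$, it is in $\Val(x\G_0)\zeta$. Otherwise it is the value of some
$a_i$ with $x=l_i\rho$, and it is in $\Val(T_i\gamma\rho)\zeta$ by
\eqref{eq-transfer}. Both $T_i\gamma\rho$ and $x\G_0$ are types of $x$ in
$\G_0$, so they are convertible. Both are proper, so they have the same
meaning by Lemma~\ref{lem-inv}.

Lemma~\ref{lem-sound} now applies to $\G_0\thc r:U\gamma\rho$. With
\eqref{eq-transfer}, it shows that
\begin{equation}\label{eq-rhs}
\text{$r$ is proper at $\zeta$},\qquad r\sigma\in\I U\eta,\qquad
\I r\zeta\in\Val(U)\eta.
\end{equation}

\smallskip\noindent\emph{3. The term.} By steps 1 and 2, all one-step
reducts of $f(\vec t)$ are in $\I U\eta$. If $f$ is not a constructor,
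then $f(\vec t)\in\I U\eta$ by (R3). If $U=C(\vec w)$, then
$f(\vec t)\in\SN$, and we check \eqref{eq-ind}. A non-empty reduction
passes through a one-step reduct, which is in $\I U\eta$. For the empty
reduction, \eqref{eq-ind} reads $t_j\in\I{T_j}\eta$, which holds.

\smallskip\noindent\emph{4. The value.} For a predicate symbol $f$, we
must show that $I_f(\vec a)$ is defined and lies in $\Val(U)\eta$. If $f$
is free, or in case (P), it is $\top$, or else it is a candidate and
$U=\st$. So let $f$ be defined, in case (S). If some $t_k$ is reducible,
the smaller call of step 1 gives the result, since its points are
equivalent to $\vec a$. Otherwise $\vec t$ is normal. If $f(\vec t)$ is
not an instance of a left-hand side, then $I_f(\vec a)=\top$. If it is,
the valuation $\zeta$ of step 2 agrees on $\FV(r)$ with that of
Section~\ref{sec-defined}. By \eqref{eq-rhs}, the second clause applies,
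and $I_f(\vec a)=\I r\zeta\in\Val(U)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\G\vdash t:T$, and build $\Delta$ from $\G$. The valuation
$\eta:x\mapsto(x,\top)$ is valid, since variables lie in every candidate.
By Lemmas~\ref{lem-sound} and~\ref{lem-calls},
$t=t\eta\in\I T\eta\subseteq\SN$.
\end{proof}

\section{Examples}
\label{sec-ex}

\subsection{Why the interpretation is partial}

Let $N$ be the primitive type of natural numbers, and let $F:N\to\st$ be
defined by $F(0)\to N$ and $F(s(x))\to(y:F(x))N$. Some untyped term $u$
satisfies $u\equiv s(u)$. With the usual interpretation of products, a
solution of the rules at $u$ would be a candidate $R$ equal to
$\{t\mid t\,t'\in\SN\text{ for all }t'\in R\}$. Such an $R$ would contain
$\omega=[x:N]x\,x$, and $\omega\,\omega$ would be in $\SN$. So the rules
cannot hold at all terms, and $[x:N]F(s(x))$ should be compared with its
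reduct only at computable points. This is the role of properness and of
the restricted domains in case (S).

\subsection{Why the corrections are needed}

Each system below satisfies the printed conditions of \cite{lics},
except that the last one depends on how lexicographic comparison is
read. The numbering is that of Section~\ref{sec-compare}. The arguments
of $c$, $d$, $e$ and $s$ are accessible, and no others are.

\begin{enumerate}
\item This is a variant of Mendler's example \cite{mendler}. Let $C$ and
  $D$ be incomparable types above $N$, with constructors
  $c:(D\to N)\to C$ and $d:C\to D$. Take the rules $p(c(x))\to x$ and
  $q(d(y))\to y$. For $\omega=[y:D]\,p(q(y))\,y$, the term
  $\omega\;d(c(\omega))$ reduces to itself.

\item Let $N<E<C$, with $e:(N\to N)\to E$, $c:E\to C$, $i:C\to N$ and
  $h:N\to C$. Then $E$ is basic, so $C$ is primitive in the printed
  sense. Take $h(i(x))\to x$ in $\Fa$ and $p(c(e(x)),y)\to x\,y$ in
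  $\Fna$. For $\omega=[y:N]\,p(h(y),y)$, the term
  $\omega\;i(c(e(\omega)))$ reduces to itself.

\item This adapts Girard's operator $J$ (see \cite{hm}). Let $N<C$, with
  $c:((A:\st)A\to N)\to C$, $k:\st\to N$ and $K:N\to\st$. Let $G$ have
  arity two and type $(B:\st)(X:C\to\st)B\to\st$. Take $p(c(x))\to x$ in
  $\Fna$, and in $\Fa$ the simple and positive rule $G(C,X)\to X$. For
  \[ \omega=[A:\st][x:A]\;k\big(G(A,\,[y:C]K(p(y)\,C\,y))\;x\big), \]
  the typable term $t=\omega\;C\;c(\omega)$ reduces to $k(K(t))$.

\item With equivalent symbols $f_n$ of arity $n$ on natural numbers, the
  rules $f_n(\vec x,s(y))\to f_{n+1}(\vec x,y,s(0))$ give an infinite
  reduction from $f_1(s(0))$.
\end{enumerate}

\section{Conclusion}

Condition (A4) already expresses the termination of the rules that
define predicates. There is thus no need to justify these rules a second
time when building the model. It is enough to take their least partial
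solution, and to let the computability proof show that it is defined on
every call. Of condition (A3), only the alternative between primitive
and simple systems remains.

\section{Directions for future work}

\begin{itemize}
\item We do not know whether (B1) and (B2) are necessary. Each is used
  once: (B1) for the monotony of an abstraction, and (B2) for the
  definition of $\zeta$ in Lemma~\ref{lem-calls}.
\item The schema of \cite{mscs} goes beyond that of \cite{lics}. In
  particular, it allows recursion through the functional arguments of
  constructors, which we have not treated. This would call for least
  fixpoints in place of greatest ones, and for a finer order on calls.
\end{itemize}

\end{document}
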